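# Optimal Order Upwind Discontinuous Galerkin Methods on Random Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a general simplicial mesh, the upwind discontinuous Galerkin (DG) method of degree $k$ converges with order $k+\frac12$ in $L^2$. This bound is sharp, yet computations usually show order $k+1$. We prove order $k+1$ for the unmodified method on random meshes, for every degree and every dimension $d\ge2$. The mesh may be any shape-regular mesh built by a local, translation invariant rule from independent random variables, and the disorder need not be small. The flow has variable speed and a fixed direction, and almost every direction is admissible. For constant velocity the optimal order also holds pointwise, in every moment. For an unfitted space-time DG method on a moving domain we deduce order $k+1$ outside a vanishing boundary strip and order $k+\frac34$ up to the boundary.

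## 1 Introduction

Upwind DG methods are a standard discretisation of transport, and since their first analysis [13] theory and computation have disagreed about their accuracy. On general meshes the $L^2$ error is of order $k+\frac12$ [12], and specially constructed meshes attain this order [15, 17]. On ordinary unstructured meshes one observes $k+1$. The gap reappears in unfitted methods for moving domains. Heimann and Lehrenfeld [10] prove order $k+\frac12$ for an unfitted space-time DG method in the transport limit and measure $k+1$ for a shear flow; see [5] for the continuous-in-space counterpart.

Two kinds of mesh structure are known to restore the missing half order. One is translation invariance, as in rectangular, periodic or uniformly refined meshes [13, 16, 3, 1]. The other is adaptation to the flow, so that each simplex has a single outflow facet [6, 7]. Neither describes an irregular mesh that is generated without knowledge of the flow, which is the usual situation for an unfitted method.

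In this paper we model such a mesh as random, with a finite range of dependence, and prove
$$
\big(\mathbb E\,\|u-u_h\|_{L^2}^2\big)^{1/2}\le C\,h^{k+1}\|u\|_{H^{k+2}} .
$$
There is no logarithmic loss, no additional stabilisation and no post-processing. For constant velocity we also obtain order $k+1-\epsilon$ in the maximum norm, almost surely.

The guiding idea is to change the mesh at one place and to measure the effect on the discrete solution. The effect is bounded by a product of two local quantities, the distances of the primal and the dual discrete solution from polynomials. The variance of the error is at most the sum of the squares of these products. Upwind dissipation controls the second moment of each factor, and an entropy inequality then controls all their moments. The mean of the error is treated by translation invariance and duality.

The analysis concerns pure transport by parallel flows, that is, flows with a fixed direction and a variable nonnegative speed. This class contains the shear flow of [10]. Curved streamlines and diffusion are not covered, and we do not obtain the full order in a strip at the moving boundary.

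The closest results on optimal order are those of Richter [16] and of Cockburn, Dong and Guzmán [6]. For $k=0$, the error was expressed through a mesh-dependent corrector in [3] and through a Markov chain in [8], in both cases on deterministic meshes. We are not aware of an earlier optimal order estimate on random meshes.

The probabilistic tools come from stochastic homogenisation of elliptic equations. Bounding a corrector by its sensitivity to independent variables is the strategy of Gloria and Otto [9], who build on work of Naddaf and Spencer. Upgrading moments by a logarithmic Sobolev inequality with oscillations is due to Marahrens and Otto [14]; see also [2]. Weighted energy estimates for transport go back to [11]. The new difficulties are that the randomness changes the discrete space itself, and that upwind dissipation degenerates on facets parallel to the flow.

**Structure of the paper.** Section 2 states the model problems, and Section 3 introduces the meshes and the method. Section 4 studies stability under local changes of the mesh. The a priori error analysis follows in Section 5, and Section 6 applies it to moving domains.

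## 2 Model problem

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and fix $\beta\in\mathbb R^d\setminus\{0\}$. We consider velocities $\mathbf w=a\beta$ with a Lipschitz speed $a\ge0$. The stationary problem is
$$
\mu u+\mathbf w\cdot\nabla u=f\quad\text{in }\mathbb T, \tag{2.1}
$$
where $\mu$ is a constant with $\mu-\frac12\operatorname{div}\mathbf w\ge\mu_0>0$.

The second problem is posed on a smooth domain $\Omega(t)$, compactly contained in $(0,1)^d$ and transported by $\mathbf w$:
$$
\partial_tu+\mathbf w\cdot\nabla u=f\ \text{ in }\Omega(t),\ t\in(0,T],\qquad u(\cdot,0)=u_0 . \tag{2.2}
$$
Here $\mathbf w=a(x,t)\beta$ is smooth and divergence-free, and $a\ge0$ is only required in the space-time domain $Q=\bigcup_t\Omega(t)\times\{t\}$.

## 3 Upwind DG formulation on random meshes

### 3.1 Preliminaries and notation

**Random meshes.** We call $y\in\mathbb Z^d$ a site and write $U_y(\rho)=\{x:|x-y|_\infty\le\rho\}$. Let $\omega=(\omega_y)_{y\in\mathbb Z^d}$ be independent and identically distributed, with values in an arbitrary probability space. A measurable rule assigns to each $\omega$ a conforming simplicial mesh $\mathcal T(\omega)$ of $\mathbb R^d$.

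**Assumption 3.1.** There is an integer $r\ge1$ such that for all $\omega$:

1. each element has diameter at most $r$ and contains a ball of radius $1/r$;
2. $\mathcal T(\omega_{\cdot-y})=\mathcal T(\omega)+y$ for all sites $y$;
3. whether a simplex $T$ belongs to $\mathcal T(\omega)$ depends only on those $\omega_y$ for which $T\subset U_y(r)$.

We abbreviate $U_y=U_y(2r)$.

**Assumption 3.2.** With positive probability, no facet meeting $U_0$ is parallel to $\beta$.

For $h=1/N$ we draw $\omega_y$ independently for $y\in(\mathbb Z/N\mathbb Z)^d$ and extend periodically. Then $\mathcal T_h=h\mathcal T(\omega)$ is a mesh of $\mathbb T$. We assume throughout that $N$ is large.

**Remark 3.3 (Examples).** One may displace the vertices of a periodic mesh independently, by any amount that keeps the elements uniformly nondegenerate. For $d=2$, one may also pick one random point in each square $y+[c,1-c]^2$, $c>0$, and take the Delaunay triangulation, with ties broken lexicographically. Here the connectivity is random as well. If the points have a density, both examples satisfy Assumption 3.2 for every $\beta$. For an arbitrary rule it holds for almost every $\beta$ by Fubini's theorem, since each realisation excludes only finitely many hyperplanes.

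**Jumps and inner products.** Functions may be complex-valued, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2$. A broken function is of class $H^1$ on each cell of some finite partition into polytopes, and its derivatives are taken cellwise. We set $v_\pm(x)=\lim_{s\searrow0}v(x\pm s\beta)$ and $[v]=v_+-v_-$. With the sum taken over all interfaces $F$, let
$$
\langle v,\varphi\rangle=\sum_F\int_F|\beta\cdot\mathbf n|\,v\bar\varphi,\qquad |v|_\beta^2=\langle[v],[v]\rangle .
$$
The seminorm $|v|_{\beta,D}$ counts only the interfaces in a closed set $D$.

### 3.2 Discrete formulation

For broken functions we define
$$
b(v,\varphi)=(\beta\cdot\nabla v,\varphi)+\langle[v],\varphi_+\rangle=-(v,\beta\cdot\nabla\varphi)-\langle v_-,[\varphi]\rangle . \tag{3.1}
$$
This form does not depend on the partition, so it can be applied to functions from different meshes. For real Lipschitz $\chi$, integration by parts gives
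$$
\operatorname{Re}b(v,\chi v)=-\tfrac12\big((\beta\cdot\nabla\chi)v,v\big)+\tfrac12\langle\chi[v],[v]\rangle . \tag{3.2}
$$

Let $V$ be the space of elementwise polynomials of total degree at most $k\ge0$, and $\Pi$ the $L^2$ projection onto $V$. The upwind DG method for (2.1) is: find $u_h\in V$ such that
$$
\mu(u_h,\varphi)+b(u_h,a\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in V. \tag{3.3}
$$
For $\mu=a=1$ we write $u_h=R_hu$ and call $R_h$ the upwind projection. Thus
$$
b(u-R_hu,\varphi)=-(u-R_hu,\varphi)\qquad\text{for all }\varphi\in V. \tag{3.4}
$$
All error bounds will be derived from bounds for $R_h$.

## 4 Discrete stability analysis

We first bound the response to a localised source. From this we derive the effect of a local change of the mesh, and then a bound on higher moments.

### 4.1 Preliminaries

Constants hidden in $\lesssim$ may depend on $d$, $k$, $\beta$, the mesh rule, the law of $\omega_0$ and the order of a moment. They do not depend on $h$, $\omega$ or the data. After relabelling coordinates, $\beta_1\ne0$.

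**Scaling.** In this section and in Sections 5.1 and 5.2 we measure lengths in units of $h$. The mesh is then $\mathcal T(\omega)$ on the torus $\mathbb R^d/N\mathbb Z^d$. Set
$$
L=h+\beta\cdot\nabla,\qquad B(v,\varphi)=h(v,\varphi)+b(v,\varphi),
$$
and define $Sg\in V$ by $B(Sg,\varphi)=(g,\varphi)$ for all $\varphi\in V$. Then $R_h=SL$, and $\|S\|\le1/h$ by (3.2). By (3.1), the $L^2$ adjoint $S^*$ is the solution operator for $-\beta$. Hence every statement about $S$ also holds for $S^*$.

Since $LSg\in V$, testing with $\Pi g-LSg$ on a single element $T$ yields
$$
\|g-LSg\|_T\lesssim\|g-\Pi g\|_T+|Sg|_{\beta,\partial T}. \tag{4.1}
$$

**Independent variables.** For $X\ge0$ let $\operatorname{Ent}(X)=\mathbb E[X\log X]-\mathbb EX\log\mathbb EX$. We use two standard facts [4, Chapters 3 and 4]. First, $\operatorname{Ent}(X)$ is at most the sum of the expected entropies in the single variables $\omega_y$. Second, the Efron–Stein inequality holds for functions $v$ with values in a Hilbert space:
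$$
\mathbb E\|v-\mathbb Ev\|^2\le\tfrac12\sum_y\mathbb E\|v(\omega)-v(\omega^y)\|^2 . \tag{4.2}
$$
Here $\omega^y$ is $\omega$ with $\omega_y$ replaced by an independent copy. The next lemma is a variant of the argument in [14].

**Lemma 4.1.** *Let $X\ge0$ be a bounded function of $\omega$.*

*(i) If $|X(\omega)-X(\omega')|\le\Delta_y(\omega)$ whenever $\omega,\omega'$ differ only at $y$, then $\operatorname{Ent}(X^2)\le16\sum_y\mathbb E\Delta_y^2$.*

*(ii) If $p>1$ and $\operatorname{Ent}(X^{2p})\le C\,\mathbb EX^{2p}$, then $\mathbb EX^{2p}\le e^{(p-1)C}(\mathbb EX^2)^p$.*

*Proof.* For (i), fix all variables but $\omega_y$, and let $m$ and $m+o$ be the infimum and supremum of $X$. Then $o\le2\Delta_y$. From $\log t\le t-1$ we get
$$
\operatorname{Ent}(X^2)\le\frac{\operatorname{Var}(X^2)}{\mathbb EX^2}\le\frac{\mathbb E(X^2-m^2)^2}{\mathbb EX^2}\le4o^2 .
$$
Summation over $y$ proves (i).

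For (ii), apply Jensen's inequality to $\log X^{2-2p}$ under the probability measure with density $X^{2p}/\mathbb EX^{2p}$. This gives
$$
\frac{\operatorname{Ent}(X^{2p})}{\mathbb EX^{2p}}\ge\frac1{p-1}\log\frac{\mathbb EX^{2p}}{(\mathbb EX^2)^p}. \qquad\square
$$

### 4.2 Local norms

Let $O_y$ be the orthogonal projector onto the functions that are supported in $U_y$ and orthogonal to the polynomials $\mathcal P^k$ there. Thus $\|O_yv\|$ is the distance of $v$ from $\mathcal P^k$ in $L^2(U_y)$, and $O_y$ does not depend on the mesh. We define
$$
\Phi_y(g)=\|O_ySg\|+\|O_yg\|,\qquad \Phi_y^*(g)=\|O_yS^*g\|+\|O_yg\|,
$$
$$
M(v)=\sup_{c}\|v\|_{\{c<x_1<c+1\}} .
$$
The norm $M$ bounds the $L^2$ norm on any cube of bounded size.

Let $D\subset U_y(r)$ be a union of elements. All elements meeting $D$ lie in $U_y$. Polynomials have no jumps, so the discrete trace inequality and (4.1) give
$$
\|g-LSg\|_D+|Sg|_{\beta,D}\lesssim\Phi_y(g). \tag{4.3}
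$$
Consequently, for every broken function $\psi$ supported in $D$,
$$
|(g,\psi)-B(Sg,\psi)|\lesssim\Phi_y(g)\,\|\psi\|_{L^\infty}. \tag{4.4}
$$

To measure dissipation, let $J_yv=|\beta\cdot\mathbf n|^{1/2}[\Pi v]$, taken in $L^2$ of the facets contained in $U_y(4r)$. The operator $J_y$ has bounded norm and bounded rank, and it depends only on the variables in $U_y(5r)$. The range of $J_y^*$ consists of functions supported in $U_y(5r)$. Moreover,
$$
\sum_y\|J_yv\|^2\lesssim|v|_\beta^2\qquad\text{for }v\in V .
$$
Finally, $\operatorname{osc}_y(g)$ denotes the distance of $g$ from $\mathcal P^k$ in $L^2(U_y(4r))$.

### 4.3 Localised sources

The zeroth order term in $B$ only gives the bound $\|S\|\le1/h$. A localised source produces a much smaller response, because the flow carries it away.

**Lemma 4.2.** *Let $D\subset U_y(6r)$ be a union of elements. Let $v$ be piecewise polynomial of degree $k$ on a partition into convex polytopes that agrees with the mesh outside $D$ and has a bounded number of cells in $D$. Suppose that $B(v,\varphi)=0$ for all $\varphi\in V$ that vanish on $D$. Then*
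$$
|v|_\beta+M(v)\lesssim\rho:=\|Lv\|_D+|v|_{\beta,D}.
$$

*Proof.* Put $A=M(v)+|v|_\beta+\rho$. As in (4.1), we have $\|Lv\|_T\lesssim|v|_{\beta,\partial T}$ for elements $T$ outside $D$.

*Traces in $D$.* Consider a segment parallel to $\beta$ whose length is bounded and at least one. It crosses a bounded number of interfaces, since the cells are convex. On this segment,
$$
\sup|v|^2\lesssim\int\big(|v|^2+|\beta\cdot\nabla v|^2\big)+\sum|[v]|^2 .
$$
We integrate over a family of such segments that covers $D$. The measure $|\beta\cdot\mathbf n|\,d\sigma$ on an interface is $|\beta|$ times the measure of the lines through it. Hence the integral of $|\beta\cdot\mathbf n||v_+|^2$ over the interfaces in $D$ is $\lesssim A^2$, and
$$
|B(v,\chi v1_D)|\lesssim\rho A\,\|\chi\|_{L^\infty}. \tag{4.5}
$$

*Energy.* Since $v1_{D^c}\in V$, we have $B(v,v)=B(v,v1_D)$. By (3.2) and (4.5),
$$
E^2:=h\|v\|^2+|v|_\beta^2\lesssim\rho A .
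$$

*Slabs.* Fix $c$. Let $\chi=\chi(x_1)$ be $N$-periodic with $\beta_1\chi'=-1$ on $(c,c+1)$, $\beta_1\chi'=1/(N-1)$ elsewhere, and $|\chi|\lesssim1$. By (3.2),
$$
\|v\|^2_{\{c<x_1<c+1\}}\lesssim|B(v,\chi v)|+E^2 .
$$
Let $\bar\chi$ be the elementwise mean of $\chi$. The function $\bar\chi v1_{D^c}$ lies in $V$ and vanishes on $D$, so
$$
B(v,\chi v)=B(v,\chi v1_D)+B\big(v,(\chi-\bar\chi)v1_{D^c}\big).
$$
We have $|\chi-\bar\chi|\lesssim1$ on the elements meeting the slab and $|\chi-\bar\chi|\lesssim h$ on all others. The last term is therefore $\lesssim|v|_\beta\,(M(v)+h\|v\|)$.

Taking the supremum over $c$ gives $M(v)^2\lesssim\rho A+E\,M(v)+E^2$, so $M(v)^2\lesssim\rho A$. Thus $A^2\lesssim\rho A$, which is the claim. $\square$

**Corollary 4.3.** *If $g$ is supported in $U_y(5r)$, then $|Sg|_\beta+M(Sg)\lesssim\|g\|$.*

*Proof.* Let $v=Sg$, and let $D$ be the union of the elements meeting $U_y(5r)$. Testing with $v$ gives $|v|_\beta^2\lesssim\|g\|M(v)$. By (4.1) and Lemma 4.2,
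$$
M(v)\lesssim\|g\|+|v|_\beta\lesssim\|g\|+\big(\|g\|M(v)\big)^{1/2}. \qquad\square
$$

### 4.4 Local changes of the mesh

Primes refer to a second configuration $\omega'$. We let $D$ be the union of the elements of $\mathcal T(\omega)$ that are not in $\mathcal T(\omega')$. This set is also a union of elements of $\mathcal T(\omega')$.

**Lemma 4.4.** *If $\omega$ and $\omega'$ differ only at $y$, then for all $g,\varphi\in L^2$*
$$
M\big((S-S')g\big)\lesssim\Phi_y(g), \tag{4.6}
$$
$$
\big|\big((S-S')g,\varphi\big)\big|\lesssim\Phi_y(g)\,\Phi^*_y(\varphi). \tag{4.7}
$$

*Proof.* Here $D\subset U_y(r)$. Let $v=Sg$ and $v'=S'g$, and let $q\in\mathcal P^k$ be the best approximation of $v$ on $U_y$. Define $\tilde v\in V'$ by $\tilde v=q$ in $D$ and $\tilde v=v$ elsewhere. Consider the functional $\ell(\psi)=(g,\psi)-B(\tilde v,\psi)$ on $V'$.

If $\psi$ vanishes on $D$, then $\psi\in V$ and $\ell(\psi)=\langle[(v-q)1_D],\psi_+\rangle$. If $\psi$ is supported in $D$, then $\ell(\psi)=(g-Lq,\psi)-\langle[\tilde v],\psi_+\rangle$. By (4.3) and inverse inequalities, both expressions are bounded by $C\Phi_y(g)$ times the norm of $\psi$ on the elements meeting $D$.

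Hence $v'-\tilde v=S'\gamma$, where $\gamma$ is supported in $U_y$ and $\|\gamma\|\lesssim\Phi_y(g)$. Corollary 4.3 and $\|v-\tilde v\|\le\Phi_y(g)$ prove (4.6).

Put $\delta=v-v'$. From (4.6) we obtain $\Phi'_y(g)\lesssim\Phi_y(g)$. Applying inverse inequalities on the two meshes separately, we also obtain
$$
\|\delta\|_{L^\infty(D)}\lesssim\|v-q\|_D+\|v'-q\|_D\lesssim\Phi_y(g).
$$
With $v^*=S^*\varphi$ we have $B(v,v^*)=(g,v^*)$, and therefore
$$
(\delta,\varphi)=\big\{(\delta,\varphi)-B(\delta,v^*)\big\}+\big\{(g,v^*)-B(v',v^*)\big\}.
$$
In the first brace we may replace $\delta$ by $\delta1_D$, because the difference lies in $V$. In the second we may replace $v^*$ by $(v^*-q^*)1_D$, where $q^*\in\mathcal P^k$ is the best approximation of $v^*$ on $U_y$, because the difference lies in $V'$. Now (4.4), applied to $S^*$ and to $S'$ respectively, bounds both braces by $C\Phi_y(g)\Phi_y^*(\varphi)$. $\square$

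The dissipation does not control $\Phi_y$ on a fixed mesh, since a discontinuity along a facet parallel to $\beta$ costs nothing. It does so after averaging over nearby meshes. Let $\mathbb E_y$ denote the average over the variables in $U_y(3r)$, with all others fixed.

**Lemma 4.5.** *For every $\omega$ and every $g$,*
$$
\Phi_y(g)^2\lesssim(1+\mathbb E_y)\|J_ySg\|^2+\operatorname{osc}_y(g)^2 .
$$

*Proof.* Let $\omega'$ agree with $\omega$ outside $U_y(3r)$, so that $D\subset U_y(4r)$. Put $v=Sg$ and $v'=S'g$. Then $v-v'$ satisfies the hypotheses of Lemma 4.2 on the common refinement of the two meshes. Using (4.1) on each mesh, we find
$$
M(v-v')\lesssim\|J_yv\|+\|J_y'v'\|+\operatorname{osc}_y(g). \tag{4.8}
$$

Let $G$ be the event that $|\beta\cdot\mathbf n|\ge\theta$ on all facets of $\mathcal T(\omega')$ meeting $U_y$. It depends only on the variables in $U_y(3r)$. By Assumption 3.2 we can fix $\theta>0$ with $\mathbb P(G)>0$, independently of $h$.

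Let $\omega'\in G$, and let $T_1,T_2$ share a facet $F$ that meets $U_y$. Write $q\in\mathcal P^k$ for the difference of the polynomials $v'|_{T_1}$ and $v'|_{T_2}$. Integrating along $\beta$ bounds $q$ on the prism $F+[0,1]\beta$ by its trace on $F$ and by $Lq$. This prism contains a ball of radius $\gtrsim\theta$. By the equivalence of norms on $\mathcal P^k$,
$$
\|q\|_{U_y}\lesssim\|q\|_F+\|Lq\|_{T_1}\lesssim\|J'_yv'\|+\operatorname{osc}_y(g).
$$
For the second step we used (4.1) on $T_1$ and $T_2$, and compared $Lv'$ on both elements with the same polynomial approximation of $g$.

The boundedly many elements that meet the interior of $U_y$ are connected through such facets. Hence $\|O_yv'\|\lesssim\|J'_yv'\|+\operatorname{osc}_y(g)$ on $G$. Combine this with (4.8), square, and average over $\omega'\in G$. $\square$

### 4.5 Control of higher moments

**Theorem 4.6.** *Let $\mathcal G\subset L^2$ be a bounded deterministic set that is invariant under lattice translations, and put $\Phi_y=\sup_{g\in\mathcal G}\Phi_y(g)$. Then for every $p>1$,*
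$$
\mathbb E\Phi_0^{2p}\lesssim(\mathbb E\Phi_0^2)^p ,
$$
*with a constant independent of $\mathcal G$. The same holds with $\Phi^*_y(g)$ in place of $\Phi_y(g)$.*

*Proof.* The field $(\Phi_y)$ is stationary, and it is bounded for fixed $h$.

*Sensitivity.* Let $K(z,y)=\|O_zSO_y\|+\|O_zO_y\|$. Corollary 4.3 gives $K\lesssim1$. Taking $\varphi$ in the range of $O_z$ in (4.7) shows that a change of $\omega_y$ alters $\Phi_z$ by at most $CK(z,y)\Phi_y$. It therefore alters $\Phi_0^p$ by at most $CK(0,y)(\Phi_0^p+\Phi_y^p)$. By Lemma 4.1(i),
$$
\operatorname{Ent}(\Phi_0^{2p})\lesssim\sum_y\mathbb E\big[K(0,y)^2(\Phi_0^{2p}+\Phi_y^{2p})\big]. \tag{4.9}
$$
We call two sites far apart if their distance in the maximum norm exceeds $10r$. The sites that are not far from $0$ contribute at most $C\,\mathbb E\Phi_0^{2p}$.

*Reduction to jumps.* Let $\kappa(z,y)=\|J_zSJ_y^*\|$. Apply Corollary 4.3 to an orthonormal basis of the range of $J_y^*$, and argue likewise for $S^*$. For every $\omega$ this gives
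$$
\sum_z\kappa(z,y)^2\lesssim1,\qquad\sum_y\kappa(z,y)^2\lesssim1 . \tag{4.10}
$$
Let $y$ be far from $z$. Lemma 4.5 at $z$, for data in the range of $O_y$, yields $K(z,y)^2\lesssim(1+\mathbb E_z)\|J_zSO_y\|^2$. The last norm equals $\|O_yS^*J_z^*\|$, and $J_z$ does not depend on the variables averaged by $\mathbb E_y$. Thus Lemma 4.5 for $S^*$ at $y$ gives
$$
K(z,y)^2\lesssim(1+\mathbb E_z)(1+\mathbb E_y)\,\kappa(z,y)^2 .
$$

*Summation.* Put $\hat\Phi_y=\max_{z\in U_y(3r)}\Phi_z$. By (4.6), changing one variable in a set of sites increases the maximum of $\Phi$ over that set by at most a constant factor. We apply this a bounded number of times to $U_0(3r)\cup U_y(3r)$ and obtain
$$
(1+\mathbb E_y)(1+\mathbb E_0)(\Phi_0^{2p}+\Phi_y^{2p})\lesssim\hat\Phi_0^{2p}+\hat\Phi_y^{2p}.
$$
The operators $\mathbb E_0$ and $\mathbb E_y$ are self-adjoint. Hence the far sites in (4.9) contribute at most a constant times
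$$
\sum_y\mathbb E\big[\kappa(0,y)^2(\hat\Phi_0^{2p}+\hat\Phi_y^{2p})\big]
=\mathbb E\Big[\hat\Phi_0^{2p}\sum_y\big(\kappa(0,y)^2+\kappa(-y,0)^2\big)\Big]
\lesssim\mathbb E\Phi_0^{2p}.
$$
Here we used stationarity and (4.10). Lemma 4.1(ii) completes the proof. $\square$

## 5 A priori error analysis

### 5.1 Plane waves

Still in mesh units, fix $\xi\in2\pi h\,\mathbb Z^d\setminus\{0\}$ and set
$$
u=e^{i\xi\cdot x},\qquad g=Lu,\qquad e=u-Sg,\qquad\sigma=|\xi|^{k+2}/h .
$$
Note that $\sigma\ge|\xi|^{k+1}$. Constants will not depend on $\xi$. For every site $y$,
$$
e(x+y;\omega)=e^{i\xi\cdot y}\,e(x;\omega_{\cdot+y}). \tag{5.1}
$$
From now on, $\Phi_y=\Phi_y(g)$ and $\Psi_y=\sup_{\|\varphi\|\le1}\Phi_y^*(\varphi)$.

**Lemma 5.1.** *We have $|Sg|_\beta^2\lesssim N^d|\xi|^{2k+2}$ for every $\omega$. For every $p\ge1$,*
$$
\mathbb E\Phi_0^{2p}\lesssim|\xi|^{2p(k+1)},\qquad\mathbb E\Psi_0^{2p}\lesssim1 .
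$$

*Proof.* The first claim is the estimate of [12]. Let $\eta=u-\Pi u$, so that $\|\eta\|_{L^\infty}\lesssim|\xi|^{k+1}$. For $v=\Pi u-Sg\in V$, Galerkin orthogonality and (3.1) give
$$
B(v,v)=-B(\eta,v)=\langle\eta_-,[v]\rangle .
$$
By (3.2), $|v|_\beta\lesssim N^{d/2}|\xi|^{k+1}$, and $|\eta|_\beta$ obeys the same bound.

Since $\operatorname{osc}_y(g)\lesssim|\xi|^{k+1}$, Lemma 4.5 and stationarity give
$$
\mathbb E\Phi_0^2\lesssim N^{-d}\,\mathbb E\sum_y\|J_ySg\|^2+|\xi|^{2k+2}\lesssim|\xi|^{2k+2}.
$$

Next, let $(\varphi_j)$ be an orthonormal basis of $V$ whose members are each supported in one element. It has $O(N^d)$ members. Bounding operator norms by Hilbert–Schmidt norms and using Corollary 4.3, we get
$$
\sum_y\|J_yS^*\|^2\lesssim\sum_j|S^*\varphi_j|_\beta^2\lesssim N^d .
$$
Lemma 4.5 and stationarity now yield $\mathbb E\Psi_0^2\lesssim1$.

The higher moments follow from Theorem 4.6. For $\Phi$ we take $\mathcal G=\{cg:|c|=1\}$, and for $\Psi$ we take the unit ball. $\square$

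### 5.2 Mean, variance and local moments

**Lemma 5.2.** *It holds that $\mathbb E\|e\|^2\lesssim N^d\sigma^2$.*

*Proof.* If $|\xi|>1$, this follows from $\|S\|\le1/h$. Let $|\xi|\le1$.

*Variance.* By (4.7), a change of $\omega_y$ alters $e$ by at most $C\Phi_y\Psi_y$ in $L^2$. Hence (4.2) and Lemma 5.1 give
$$
\mathbb E\|e-\mathbb Ee\|^2\lesssim\sum_y\mathbb E[\Phi_y^2\Psi_y^2]\le N^d(\mathbb E\Phi_0^4)^{1/2}(\mathbb E\Psi_0^4)^{1/2}\lesssim N^d|\xi|^{2k+2}.
$$

*Oscillating part of the mean.* By (5.1), $\mathbb Ee=\sum_{m\in\mathbb Z^d}c_me^{i(\xi+2\pi m)\cdot x}$. Let $\Delta_s$ be the forward difference with step $s\in[0,\frac1{k+1}]^d$. Since $\Delta_s^{k+1}$ annihilates $\mathcal P^k$,
$$
\|\Delta_s^{k+1}\mathbb Ee\|^2\lesssim\sum_y\mathbb E\|O_ye\|^2\lesssim N^d|\xi|^{2k+2}.
$$
The average of $|e^{is\cdot\zeta}-1|^{2k+2}$ over $s$ is bounded below, uniformly for $|\zeta|\ge1$. Therefore $\sum_{m\ne0}|c_m|^2\lesssim|\xi|^{2k+2}$.

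*Remaining coefficient.* We have $N^dc_0=\mathbb E(e,u)$. With $\eta=u-\Pi u$, (3.1) and Galerkin orthogonality give
$$
(h+i\beta\cdot\xi)(e,u)=B(e,u)=B(e,\eta)=(g-\Pi g,\eta)-\langle[Sg],\eta_+\rangle .
$$
The right-hand side is $\lesssim N^d|\xi|^{2k+2}$ by Lemma 5.1. Thus $|c_0|\lesssim|\xi|^{2k+2}/h\le\sigma$. $\square$

**Lemma 5.3.** *Let $X_z=\|e\|_{U_z}$. Then $\mathbb EX_0^{2p}\lesssim\sigma^{2p}$ for every $p\ge1$.*

*Proof.* The case $p=1$ follows from Lemma 5.2 and (5.1). Let $p>1$, and let $H(y)$ be the supremum of $\Phi_y^*(\varphi)$ over all $\varphi$ supported in $U_0$ with $\|\varphi\|\le1$. Corollary 4.3 gives $H\lesssim1$. By (4.7), a change of $\omega_y$ alters $X_0$ by at most $CH(y)\Phi_y$. As in (4.9),
$$
\operatorname{Ent}(X_0^{2p})\lesssim\sum_y\mathbb E\big[H(y)^2(X_0^{2p}+\Phi_y^{2p})\big].
$$

Put $\lambda(z,y)=\|J_yS^*1_{U_z}\|$. For $y$ far from $0$, Lemma 4.5 gives $H(y)^2\lesssim(1+\mathbb E_y)\lambda(0,y)^2$. Repeated use of (4.6) gives $\mathbb E_y(X_0^{2p}+\Phi_y^{2p})\lesssim X_0^{2p}+\hat\Phi_y^{2p}$. Hence
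$$
\operatorname{Ent}(X_0^{2p})\lesssim\mathbb EX_0^{2p}+\mathbb E\Phi_0^{2p}+\sum_y\mathbb E\big[\lambda(0,y)^2(X_0^{2p}+\hat\Phi_y^{2p})\big].
$$

The operator $\Pi1_{U_0}$ has bounded rank, so Corollary 4.3 yields $\sum_y\lambda(0,y)^2\lesssim1$. The operator $J_0$ has bounded rank, so
$$
\sum_z\lambda(z,0)^2\lesssim\|J_0S^*\|^2\lesssim\max_{z\in U_0(4r)}\Psi_z^2 .
$$
Stationarity, the Cauchy–Schwarz inequality and Lemma 5.1 now show that $\operatorname{Ent}(X_0^{2p})\lesssim\mathbb EX_0^{2p}+\sigma^{2p}$. Either $\mathbb EX_0^{2p}\le\sigma^{2p}$, or Lemma 4.1(ii) applies. In both cases the claim follows. $\square$

### 5.3 A priori error bound

We return to physical units.

**Theorem 5.4 (Optimal order).** *Let Assumptions 3.1 and 3.2 hold, and let $k\ge0$. Then*
$$
\big(\mathbb E\|u-R_hu\|^2\big)^{1/2}\lesssim h^{k+1}\|u\|_{H^{k+2}(\mathbb T)} . \tag{5.2}
$$
*Moreover, let $s>k+2+d/2$ and $1\le q<\infty$. On every grid cell $\mathcal C=hy+[0,h]^d$,*
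$$
\Big(\mathbb E\big[\|u-R_hu\|_{L^\infty(\mathcal C)}+h\|\nabla(u-R_hu)\|_{L^\infty(\mathcal C)}\big]^q\Big)^{1/q}\lesssim h^{k+1}\|u\|_{H^s(\mathbb T)} . \tag{5.3}
$$
*In particular, for $u\in H^s(\mathbb T)$ and $\epsilon>0$, almost surely $\|u-R_hu\|_{L^\infty(\mathbb T)}\le h^{k+1-\epsilon}$ for all sufficiently large $N$.*

*Proof.* Write $u=\sum_m\hat u_me^{2\pi im\cdot x}$, and let $e_m$ be the error for the mode $m$. Then $e_0=0$. For $m\neq0$ we have $\xi=2\pi hm$ and $\sigma=h^{k+1}|2\pi m|^{k+2}$.

By (5.1), $\mathbb E(e_m,e_{m'})=0$ unless $m-m'\in N\mathbb Z^d$. The errors of the modes with $2\pi h|m|\le1$ are therefore mutually orthogonal, and Lemma 5.2 proves (5.2) for their sum. For the remaining part $\tilde u$ of $u$, the stability of $R_h$ gives
$$
\|\tilde u-R_h\tilde u\|\lesssim\|\tilde u\|_{H^1}\lesssim h^{k+1}\|u\|_{H^{k+2}} .
$$

For a single mode in mesh units, split $e=(u-\Pi u)+\Pi e$. By inverse inequalities, the bracket in (5.3) is at most $C(|\xi|^{k+1}+X_y)$. Lemma 5.3, Minkowski's inequality and $\sum_m|m|^{k+2}|\hat u_m|\lesssim\|u\|_{H^s}$ then prove (5.3).

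Finally, a union bound over the cells shows that the last assertion fails on level $N$ with probability at most $C_qN^{d-q\epsilon}$. This is summable for large $q$, and the Borel–Cantelli lemma applies. $\square$

**Corollary 5.5.** *Under the same assumptions, let $u\in H^{k+2}(\mathbb T)$ solve (2.1) and let $u_h$ solve (3.3). Then*
$$
\big(\mathbb E\|u-u_h\|^2\big)^{1/2}\le Ch^{k+1}\|u\|_{H^{k+2}},
$$
*where $C$ also depends on $\mu$, $\mu_0$ and $\|a\|_{W^{1,\infty}}$.*

*Proof.* Let $\eta=u-R_hu$ and $v=u_h-R_hu$, and let $\bar a$ be the elementwise mean of $a$. By (3.4),
$$
\mu(v,v)+b(v,av)=\mu(\eta,v)+b(\eta,av)=\big((\mu-\bar a)\eta,v\big)+b\big(\eta,(a-\bar a)v\big).
$$
By (3.2), the real part of the left-hand side is at least $\mu_0\|v\|^2$. Since $|a-\bar a|\lesssim h$, the last term is bounded by $C(h\|\nabla\eta\|+h^{1/2}|\eta|_\beta)\|v\|$. Inverse and approximation estimates give
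$$
h\|\nabla\eta\|+h^{1/2}|\eta|_\beta\lesssim\|\eta\|+h^{k+1}\|u\|_{H^{k+1}} .
$$
Now use (5.2). $\square$

**Remark 5.6 (Discussion of the error bound).** The order $k+1$ is that of the best approximation from $V$. By [15, 17], it cannot hold for all shape-regular meshes. Those counterexamples are organised coherently along the flow over many elements, and the finite range of dependence makes such configurations improbable. Individual facets that are parallel or nearly parallel to the flow are allowed.

## 6 Application to moving domains

We now consider the unfitted space-time DG method of [10] for (2.2), with exact integration on cut elements and with $\mathcal T_h$ as background mesh.

### 6.1 Discrete formulation and stability

Let $k\ge1$, and let $I_n=(t_{n-1},t_n]$ be uniform time steps with $\Delta t\simeq h$. A prism is the product of an element with some $I_n$, and it is active if it meets $Q$. The space $W_h$ consists of the discontinuous functions that have degree $k$ in space and in time on each active prism.

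Put $D_t=\partial_t+\mathbf w\cdot\nabla$. The product $\langle\cdot,\cdot\rangle_Q$ integrates over the parts of the spatial facets in $Q$, with weight $|\mathbf w\cdot\mathbf n|$, and over the sets $\Omega(t_n)$ with $0\le t_n<T$. Traces refer to the direction $(\mathbf w,1)$, and $v_-=0$ at $t=0$. Define
$$
\begin{aligned}
B_h(v,\varphi)&=(D_tv,\varphi)_Q+\langle[v],\varphi_+\rangle_Q\\
&=-(v,D_t\varphi)_Q-\langle v_-,[\varphi]\rangle_Q+(v_-,\varphi_-)_{\Omega(T)} .
\end{aligned}\tag{6.1}
$$
The Ghost penalty is
$$
j_h(v,\varphi)=\gamma_J\|\mathbf w\|_\infty h^{-1}\sum\int_{I_n}\int_{T_1\cup T_2}(v_1-v_2)(\varphi_1-\varphi_2),\qquad\gamma_J>0 .
$$
The sum runs over the pairs of neighbouring active prisms in one time slab that are not both contained in $\overline Q$. The function $v_i$ is the polynomial extension of $v$ from $T_i$. The method determines $u_h\in W_h$ by
$$
(B_h+j_h)(u_h,\varphi)=(f,\varphi)_Q+(u_0,\varphi_+)_{\Omega(0)}\qquad\text{for all }\varphi\in W_h .
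$$

We use the norm
$$
|||v|||^2=\|v\|_Q^2+\Delta t\|D_tv\|_Q^2+\langle[v],[v]\rangle_Q+\|v_-\|^2_{\Omega(T)}+j_h(v,v)
$$
and the inf-sup theorem of [10, Section 4]. It states that for $\Delta t\simeq h$ sufficiently small,
$$
|||v|||\lesssim\sup_{\varphi\in W_h\setminus\{0\}}\frac{(B_h+j_h)(v,\varphi)}{|||\varphi|||}\qquad\text{for all }v\in W_h . \tag{6.2}
$$
The theorem requires that each active prism be linked to a prism with a fixed fraction of its volume in $Q$, by penalised paths of bounded length and overlap. As noted in [10], this holds for a smooth domain when $\Delta t\simeq h$. The constant in (6.2) is uniform over the meshes of Assumption 3.1.

### 6.2 A priori error bound

**Theorem 6.1.** *Let Assumptions 3.1 and 3.2 hold, and let the solution $u$ of (2.2) be smooth on $\overline Q$. Let $\Omega^\circ(t)$ be the set of points of $\Omega(t)$ at distance at least $h^{1/4}$ from $\partial\Omega(t)$, and let $Q^\circ$ be the corresponding part of $Q$. Then*
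$$
\mathbb E\big[\|u-u_h\|^2_{Q^\circ}+\|(u-u_h)_-\|^2_{\Omega^\circ(T)}\big]^{1/2}\le Ch^{k+1},
$$
$$
\mathbb E\big[\|u-u_h\|^2_{Q}+\|(u-u_h)_-\|^2_{\Omega(T)}\big]^{1/2}\le Ch^{k+3/4},
$$
*where the square roots are taken after the expectation. The constant depends on the data and the parameters of the method, but not on $h$.*

*Proof.* Extend $u$ smoothly to $\mathbb T\times[0,T]$. Let $\pi$ be the Gauss–Radau projection in time [18]. It is defined by $(\pi u)_-(t_n)=u(t_n)$ and $u-\pi u\perp\mathcal P^{k-1}(I_n)$. Set
$$
U=R_h\pi u,\qquad\varepsilon=u-U,\qquad v=u_h-U\in W_h .
$$
Consistency gives
$$
(B_h+j_h)(v,\varphi)=B_h(\varepsilon,\varphi)-j_h(U,\varphi). \tag{6.3}
$$

*Size of $\varepsilon$.* Define
$$
m(\ell)^2=h^{d+1}\sum\big(\|\varepsilon\|_{L^\infty(\mathcal C\times I_n)}+h\|\nabla_{x,t}\varepsilon\|_{L^\infty(\mathcal C\times I_n)}\big)^2,
$$
where the sum runs over the cells $\mathcal C\times I_n$ within distance $\ell$ of the lateral boundary of $Q$. Let $m(\infty)$ be the corresponding quantity for all cells. We write $\varepsilon=(u-\pi u)+(I-R_h)\pi u$ and apply (5.3) at $k+1$ times in each $I_n$. For $\ell\ge h$ this gives
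$$
\mathbb E\,m(\ell)^2\lesssim\ell h^{2k+2},\qquad\mathbb E\,m(\infty)^2\lesssim h^{2k+2}.
$$

*Interior consistency.* Let $\varphi\in W_h$ be supported in prisms that do not meet the lateral boundary. In the temporal terms of $B_h(\varepsilon,\varphi)$ we split $\varepsilon=(I-R_h)u+(I-\pi)R_hu$. The second part contributes nothing, by the definition of $\pi$. The temporal terms thus equal
$$
\big((I-R_h)\partial_tu,\varphi\big)_Q+\big((I-R_h)u(0),\varphi_+\big)_{\Omega(0)} .
$$
The spatial terms equal $\int_0^Tb(\varepsilon,a\varphi)\,dt$. Let $\bar a$ be the prismwise mean of $a$. By (3.4),
$$
b(\varepsilon,\bar a\varphi)=\big(\beta\cdot\nabla(u-\pi u)-(I-R_h)\pi u,\ \bar a\varphi\big).
$$
Since $|a-\bar a|\lesssim h$, the time integral of $b(\varepsilon,(a-\bar a)\varphi)$ is $\lesssim m(\infty)\|\varphi\|_Q$. Altogether,
$$
|B_h(\varepsilon,\varphi)|\le Z\big(\|\varphi\|_Q+\|\varphi_+\|_{\Omega(0)}\big),\qquad\mathbb EZ^2\lesssim h^{2k+2}, \tag{6.4}
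$$
where $Z$ does not depend on $\varphi$.

*Cut-off.* For $\ell\ge h^{1/2}$, transport a cut-off function from $\Omega(0)$ with the flow. This yields $0\le\chi\le1$ with $D_t\chi=0$ and $|\nabla_{x,t}\chi|\lesssim1/\ell$. We can arrange that $\chi=0$ within distance $c\ell$ of $\partial\Omega(t)$, and that $\chi=1$ at distance at least $\ell/2$.

Let $\bar\chi$ be the value of $\chi$ at the centre of each prism. Then $|\chi-\bar\chi|\lesssim h/\ell$, and this difference is supported within distance $\ell$ of the boundary. For small $h$, both $\chi$ and $\bar\chi$ vanish on all prisms that are cut or that enter $j_h$.

*Global bound.* Take $\ell=h^{1/2}$ and split $\varphi=\bar\chi\varphi+(\chi-\bar\chi)\varphi+(1-\chi)\varphi$. The first part is covered by (6.4). For the second and third parts we use the first and second form of (6.1), respectively:
$$
|B_h(\varepsilon,(\chi-\bar\chi)\varphi)|\lesssim\ell^{-1}m(\ell)\|\varphi\|_Q,\qquad
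|B_h(\varepsilon,(1-\chi)\varphi)|\lesssim h^{-1/2}m(\ell)\,|||\varphi||| .
$$
Comparing $U$ on each penalised patch with a polynomial approximation of $u$ gives $j_h(U,U)\lesssim h^{-1}m(\ell)^2+h^{2k+2}$. By (6.2) and (6.3),
$$
|||v|||\lesssim Z+h^{k+1}+h^{-1/2}m(h^{1/2}),\qquad\text{so}\qquad\mathbb E|||v|||^2\lesssim h^{2k+3/2}. \tag{6.5}
$$

*Interior bound.* Now take $\ell=h^{1/4}$. Since $D_t\chi=0$, we have $B_h(\chi v,\varphi)=B_h(v,\chi\varphi)$. The Ghost penalty vanishes on $\bar\chi v$ and on $\bar\chi\varphi$. Hence (6.3) gives
$$
(B_h+j_h)(\bar\chi v,\varphi)=B_h(\varepsilon,\bar\chi\varphi)+B_h\big(v,(\chi-\bar\chi)\varphi\big)-B_h\big((\chi-\bar\chi)v,\varphi\big).
$$
The first term is $\lesssim Z\,|||\varphi|||$ by (6.4). By the two forms of (6.1) and discrete trace inequalities, each of the other terms is $\lesssim h^{1/2}\ell^{-1}|||v|||\,|||\varphi|||$. Therefore (6.2) yields
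$$
|||\bar\chi v|||\lesssim Z+h^{1/4}|||v|||,
$$
and $\mathbb E|||\bar\chi v|||^2\lesssim h^{2k+2}$ by (6.5).

Finally, $\bar\chi=1$ on $Q^\circ$ and $u-u_h=\varepsilon-v$. At the final time, $\varepsilon_-=(I-R_h)u(T)$ is bounded by (5.2). Both claims follow. $\square$

**Remark 6.2.** Theorem 6.1 covers the kite example of [10] without diffusion, where $\mathbf w=(1-y^2,0)$, for exact geometry and background meshes as in Section 3.1. The moving boundary follows the flow for all times, so it is a coherent structure that randomness of the mesh does not remove. We do not know whether the exponent $k+\frac34$ is sharp.
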